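\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\G}{\mathcal{G}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\standing}[1]{\begin{center}\fbox{\parbox{0.9\textwidth}{#1}}\end{center}}

\begin{document}

\title[The highest weight cover of the core]{An elementary proof of the highest weight cover theorem for cores of graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional graded algebra with triangular decomposition which is graded symmetric, well-generated and ambidextrous. Bellamy and Thiel proved that certain subquotients of its graded module category are highest weight covers, the smallest of them covering the degree zero part $A_0$. We give a short proof of their theorem by linear algebra. The main observation is that multiplication $A_p\otimes_{A_0}A_{-q}\to A$ is injective for all $p,q\ge 0$. The proof needs only that $A$ is graded Frobenius, rather than graded symmetric.
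\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of Bellamy and Thiel \cite{BT2}. The theorem concerns finite-dimensional $\mathbb{Z}$-graded algebras with a \emph{triangular decomposition}
\[
A^-\otimes T\otimes A^+\overset{\sim}{\longrightarrow}A .
\]
Restricted enveloping algebras, small quantum groups and restricted rational Cherednik algebras are all of this form. The general theory goes back to Holmes and Nakano \cite{HN}, and it was shown in \cite{BT1} that for semisimple $T$ the category $\G(A)$ of finite-dimensional graded modules is a highest weight category. In \emph{loc.\ cit.}\ and its sequel \cite{BT2}, this structure is brought to bear on the subalgebra $A_0$, called the \emph{core} of $A$.

\subsection{Highest weight covers}

Let $N$ be the top degree of $A^+$. Fix $d\ge N$ and put $\ell:=d-N$. Write $\G_{[d]}(A)$ for the category of graded modules living in degrees at most $d$, modulo those living in negative degrees. Set
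\[
A\langle\ell\rangle:=A[0]\oplus\dots\oplus A[\ell],\qquad
B_\ell:=\End_{\G(A)}(A\langle\ell\rangle),
\]
and let $F_d:=\Hom_{\G_{[d]}(A)}(A\langle\ell\rangle,-)$. Note that $B_0=A_0^{\op}$. With the terminology recalled in Section~\ref{sec:notation}, we prove:

\begin{thm}\label{thm:intro}
Suppose that $T$ is semisimple and that $A$ is graded Frobenius, well-generated and ambidextrous. Then $\G_{[d]}(A)$, together with $F_d$, is a highest weight cover of $B_\ell$ for every $d\ge N$.
\end{thm}

Graded symmetric algebras are graded Frobenius, so this contains \cite[Theorem 5.4]{BT2}.

The original proof, which is the only one we know of, is homological. It reduces the theorem to the vanishing of $\Hom$ and $\Ext^1$ from the simple objects killed by $F_d$ to the projective objects. To obtain this vanishing, one shows that $A^\pm$ and the Borel subalgebras are Frobenius, and bounds the socles of quotients of free $A^\pm$-modules. One then shows that $A\langle\ell\rangle$ is injective in $\G_{[d]}(A)$, and embeds each projective object in a sum of copies of $A\langle\ell\rangle$ with standardly filtered cokernel.

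We avoid these steps by replacing the indecomposable projectives with the truncations $Q_i$ of the free modules $A[i]$. The functor $F_d$ does not see the truncation, so fullness asks whether certain $A_0$-linear maps $A_{-q}\to A_{-p}$ are right multiplications by elements of $A$. The Frobenius form turns such a map into a linear form on $A_p\otimes_{A_0}A_{-q}$. Fullness therefore comes down to the injectivity of
\begin{equation}\label{eq:introkey}
A_p\otimes_{A_0}A_{-q}\longrightarrow A\qquad(p,q\ge0),
\end{equation}
and this follows from writing one tensor in two ways. We use no $\Ext$-groups, socles, injective objects or simple $A$-modules, and no result of \cite{BT1} or \cite{BT2}.

\subsection{Related work}

The construction of the cover is due to Bellamy and Thiel. Our proof of faithfulness is a shortened form of theirs; in particular, the device of multiplying by a non-zero element of $A^+_N$ is taken from \cite[\S5.6]{BT2}. The highest weight structure on $\G_{[d]}(A)$ is a known consequence of \cite{HN}, \cite{BT1} and \cite{CPS}, which we verify directly for completeness.

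The new part is the proof of fullness, and it has two antecedents. The injectivity of \eqref{eq:introkey} is an analogue of the bijectivity of $Ae\otimes_{eAe}eA\to AeA$ for a heredity ideal, see Dlab--Ringel \cite{DR}, and see Conde--Dalezios--Koenig \cite{CDK} for algebras with a Reedy decomposition. The idea of dualizing a double centralizer property into a statement about a tensor product appears in Fang--Koenig \cite{FK} and Cruz \cite[\S5.1]{Cruz}.

\subsection*{Outline}

Section~\ref{sec:notation} collects the definitions. In Section~\ref{sec:statements} we divide Theorem~\ref{thm:intro} into two statements. The first, which is routine, is checked in Section~\ref{sec:subquotients}. The second is proved in Section~\ref{sec:proof}, using the two lemmas of Section~\ref{sec:lemmas}. Section~\ref{sec:example} describes the resulting quasi-hereditary algebra for $d=N$.

\section{Notation}\label{sec:notation}

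Let $A$ be a finite-dimensional $\mathbb{Z}$-graded algebra over a field $K$. Unadorned tensor products are over $K$. We write $\G(A)$ for the category of finite-dimensional graded left $A$-modules with degree-preserving maps. Shifts are given by $M[n]_i=M_{i-n}$.

\begin{defn}
A \emph{triangular decomposition} of $A$ consists of graded subalgebras $A^-$, $T$, $A^+$, living in degrees $\le0$, $0$, $\ge0$ respectively, such that multiplication $A^-\otimes T\otimes A^+\to A$ is bijective, $A^\pm_0=K$, $TA^\pm=A^\pm T$, and $T$ is split. We then call $A$:
\begin{enumerate}
\item[(a)] \emph{well-generated} if the algebra $A^\pm$ is generated by $A^\pm_{\pm1}$;
\item[(b)] \emph{ambidextrous} if multiplication $A^+\otimes T\otimes A^-\to A$ is also bijective;
\item[(c)] \emph{graded Frobenius} if there is a linear form $\Phi$ on $A$, zero outside degree $0$, such that
\begin{equation}\label{eq:pairing}
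A_{-n}\times A_n\to K,\quad (x,y)\mapsto\Phi(xy),
\end{equation}
is a perfect pairing for every $n\in\mathbb{Z}$.
\end{enumerate}
If $\Phi$ can be chosen with $\Phi(xy)=\Phi(yx)$, then $A$ is \emph{graded symmetric}.
\end{defn}

\standing{From now on $A$ is graded Frobenius and has a triangular decomposition with $T$ semisimple. We let $N$ be the top degree of $A^+$, fix $d\ge N$, and put $\ell=d-N$.}

The top degree of $A$ is $N$, so by \eqref{eq:pairing} the algebra $A$ lives in degrees $[-N,N]$. Let $B^+:=TA^+$, a subalgebra with $B_0^+=T$. Since $A\simeq A^-\otimes B^+$, the functor $A\otimes_{B^+}-$ is exact and
\begin{equation}\label{eq:free}
A\otimes_{B^+}V\simeq A^-\otimes V\quad\text{as graded $A^-$-modules.}
\end{equation}

A simple graded $T$-module $\lambda$ lives in a single degree $\deg\lambda$, and we put $\lambda<\mu$ if $\deg\lambda<\deg\mu$. Letting $B^+_{>0}$ act on $\lambda$ by zero, we obtain the \emph{standard module} $\Delta(\lambda):=A\otimes_{B^+}\lambda$. By \eqref{eq:free}, its top homogeneous component is $\lambda$.

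Let $\G_{\le d}(A)$ and $\G_{<0}(A)$ be the Serre subcategories of modules living in degrees $\le d$ and $<0$, respectively. (In \cite{BT2} the same subcategories are described by bounding the top degrees of the composition factors.) We put
\[
\G_{[d]}(A):=\G_{\le d}(A)/\G_{<0}(A),
\]
and write $\Hom_{[d]}$ for morphisms in this quotient. By definition,
\begin{equation}\label{eq:serre}
\Hom_{[d]}(X,M)=\varinjlim\ \Hom_{\G(A)}(X',M/M'),
\end{equation}
where $X'\subseteq X$ and $M'\subseteq M$ run over the submodules with $X/X'$ and $M'$ in $\G_{<0}(A)$.

\begin{defn}[{Rouquier \cite[\S4]{Rou}}]
Let $\mathcal{C}$ be equivalent to the category of finite-dimensional modules over a finite-dimensional $K$-algebra, and let $\Delta(\lambda)$ be objects indexed by a finite poset. Then $\mathcal{C}$ is a \emph{highest weight category} if:
\begin{enumerate}
\item[(H1)] $\End\Delta(\lambda)=K$, and $\Hom(\Delta(\lambda),\Delta(\mu))\ne0$ only if $\lambda\le\mu$;
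\item[(H2)] every non-zero object receives a non-zero morphism from some $\Delta(\lambda)$;
\item[(H3)] each $\Delta(\lambda)$ is the quotient of a projective object by a subobject filtered by objects $\Delta(\mu)$ with $\mu>\lambda$.
\end{enumerate}
If moreover $P\in\mathcal{C}$ is projective and the functor $\Hom(P,-)$ to $\End(P)$-modules is fully faithful on projective objects, then we have a \emph{highest weight cover} of $\End(P)$.
\end{defn}

Here $\End(P)$ acts by precomposition. Modules over $B_\ell$ are therefore right modules, and modules over $B_0=A_0^{\op}$ are left $A_0$-modules.

\section{Highest weight cover of the core}

\subsection{Statements}\label{sec:statements}

Theorem~\ref{thm:intro} is the conjunction of the following two results.

\begin{thm}\label{thm:setup}
The category $\G_{[d]}(A)$ is a highest weight category, with standard objects $\Delta(\lambda)$ for $0\le\deg\lambda\le d$. In it, $A\langle\ell\rangle$ is projective with endomorphism algebra $B_\ell$.
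\end{thm}

\begin{thm}\label{thm:main}
If $A$ is well-generated and ambidextrous, then $F_d$ is fully faithful on projective objects.
\end{thm}

\subsection{Subquotients}\label{sec:subquotients}

For $0\le i\le d$ define
\[
Q_i:=A[i]\big/A\cdot A[i]_{>d}\ \in\ \G_{\le d}(A).
\]
The submodule $A\cdot A[i]_{>d}$ lives in degrees $>d-N=\ell$, and it is zero if $i+N\le d$. Hence
\begin{equation}\label{eq:low}
(Q_i)_k=A_{k-i}\ \text{ for }k\le\ell,\qquad\text{and}\qquad Q_i=A[i]\ \text{ for }i\le\ell .
\end{equation}
The triangular decomposition gives $A\cdot A_{>d-i}=A\cdot B^+_{>d-i}$, so
\begin{equation}\label{eq:induced}
Q_i\simeq A\otimes_{B^+}\big(B^+/B^+_{>d-i}\big)[i].
\end{equation}
By \eqref{eq:free}, $Q_i$ is thus a free $A^-$-module with a homogeneous basis in degrees $\le d$.

\begin{lem}\label{lem:gen}
Evaluation at $1\in Q_i$ identifies $\Hom_{[d]}(Q_i,M)$ with $M_i$. The object $Q:=Q_0\oplus\dots\oplus Q_d$ is a projective generator of $\G_{[d]}(A)$.
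\end{lem}

\begin{proof}
Take $X=Q_i$ in \eqref{eq:serre}. Since $Q_i$ is generated in degree $i\ge0$, we must have $X'=Q_i$. Any map $A[i]\to M/M'$ kills $A[i]_{>d}$, so $\Hom_{\G(A)}(Q_i,M/M')=(M/M')_i=M_i$. The functor $M\mapsto M_i$ is exact and kills $\G_{<0}(A)$, so it is exact on $\G_{[d]}(A)$. Hence $Q_i$ is projective. Finally, the quotient of $M$ by the submodule generated by $M_0,\dots,M_d$ lies in $\G_{<0}(A)$, so $M$ is a quotient of some $Q^{\oplus n}$ in $\G_{[d]}(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:setup}]
By Lemma~\ref{lem:gen}, $\G_{[d]}(A)$ is equivalent to the category of finite-dimensional right modules over the finite-dimensional algebra $\End_{[d]}(Q)$. By \eqref{eq:low}, the object $A\langle\ell\rangle=Q_0\oplus\dots\oplus Q_\ell$ is projective. Its endomorphism algebra is $B_\ell$, because for $0\le h,k\le\ell$ the morphisms $A[h]\to A[k]$ are, in both $\G(A)$ and $\G_{[d]}(A)$, the right multiplications by elements of $A_{h-k}$.

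Filtering the $B^+$-module in \eqref{eq:induced} by degree, and using that $T$ is semisimple, we see that $Q_i$ is filtered by standard modules $\Delta(\mu)$ with $i\le\deg\mu\le d$. As $Q$ is a generator, (H2) follows. Now let $\deg\lambda=i$, and write $\lambda\simeq Te[i]$ with $e\in T$ an idempotent. The same filtration of the summand $Q_ie$ of $Q_i$ has $\Delta(\lambda)$ on top, and all its other layers have $\deg\mu>i$. This is (H3). It also gives an embedding
\[
\Hom_{[d]}(\Delta(\lambda),\Delta(\mu))\hookrightarrow\Hom_{[d]}(Q_ie,\Delta(\mu))=e\,\Delta(\mu)_i .
\]
The right-hand side is zero if $\deg\mu<i$, and it is $e\mu\simeq\Hom_T(\lambda,\mu)$ if $\deg\mu=i$. Since $T$ is split and $\Delta(\lambda)\notin\G_{<0}(A)$, we obtain (H1).
\end{proof}

\subsection{Two lemmas on multiplication}\label{sec:lemmas}

\standing{For the rest of the paper $A$ is also well-generated and ambidextrous.}

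Since $A$ is well-generated, the multiplication maps
\[
m^+\colon A^+_p\otimes A^+_k\to A^+_{p+k}\qquad\text{and}\qquad m^-\colon A^-_{-k}\otimes A^-_{-q}\to A^-_{-k-q}
\]
are surjective for $p,k,q\ge0$. Combining this with $A=A^+TA^-$ gives
\begin{equation}\label{eq:gen}
A_p=A_p^+A_0\quad(p\ge0),\qquad A_{-n}=A_{q-n}A^-_{-q}\quad(n\ge q\ge0).
\end{equation}

\begin{lem}\label{lem:faithful}
If $0\ne v\in A^-_{-k}$ and $0\le q\le N-k$, then $A^-_{-q}\,v\ne0$.
\end{lem}

\begin{proof}
Choose $0\ne z\in A^+_N$. By the triangular decomposition, $vz$ is a non-zero element of $A_{N-k}$. By \eqref{eq:pairing} and \eqref{eq:gen}, we get $0\ne A_{k-N}\,vz=A_{q+k-N}A^-_{-q}\,vz$.
\end{proof}

\begin{lem}\label{lem:full}
For $p,q\ge0$, multiplication $m\colon A_p\otimes_{A_0}A_{-q}\to A_{p-q}$ is injective.
\end{lem}

\begin{proof}
For $k\ge0$ define a linear map
\begin{align*}
\theta_k\colon(A^+_p\otimes A^+_k)\otimes T\otimes(A^-_{-k}\otimes A^-_{-q})&\longrightarrow A_p\otimes_{A_0}A_{-q},\\
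(u\otimes u')\otimes t\otimes(v'\otimes v)&\longmapsto (uu')\,tv'\otimes v\;=\;u\otimes u't\,(v'v).
\end{align*}
The two expressions agree because $u'tv'\in A_0$. The images of the $\theta_k$ together span the target, since $A_p=A_p^+A_0$, $A_{-q}=A_0A^-_{-q}$ and $A_0=\sum_kA_k^+TA^-_{-k}$.

The first expression shows that $\theta_k$ kills the tensors whose first bracket lies in $\Ker m^+$. The second shows that it kills those whose last bracket lies in $\Ker m^-$. Such tensors span the kernel of the surjection $m^+\otimes\mathrm{id}_T\otimes m^-$, so $\theta_k$ factors through this surjection. Summing over $k$, we obtain a surjective map
\[
\theta\colon\bigoplus_{k\ge0}A^+_{p+k}\otimes T\otimes A^-_{-k-q}\twoheadrightarrow A_p\otimes_{A_0}A_{-q}.
\]
The composite $m\circ\theta$ is a restriction of the multiplication map $A^+\otimes T\otimes A^-\to A$, which is injective by ambidexterity. Hence $m$ is injective.
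\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:gen} we have $F_d(M)=M_0\oplus\dots\oplus M_\ell$, with $B_\ell$ acting through the multiplication maps $A_{h-k}\otimes M_k\to M_h$. Every projective object is a summand of some $Q^{\oplus n}$, so it suffices to show that
\begin{equation}\label{eq:goal}
(Q_j)_i=\Hom_{[d]}(Q_i,Q_j)\xrightarrow{\ F_d\ }\Hom_{B_\ell}(F_dQ_i,F_dQ_j)
\end{equation}
is bijective for $0\le i,j\le d$. If $i\le\ell$, this is Yoneda's lemma, since $Q_i$ is a summand of $A\langle\ell\rangle$. We therefore assume that $q:=i-\ell>0$, and we put $p:=j-\ell$.

By \eqref{eq:low}, an element of the right-hand side of \eqref{eq:goal} is a family of linear maps $f_k\colon A_{k-i}\to A_{k-j}$, for $0\le k\le\ell$, such that
\begin{equation}\label{eq:linear}
f_h(xy)=x\,f_k(y)\qquad(x\in A_{h-k},\ y\in A_{k-i}).
\end{equation}
The image under \eqref{eq:goal} of $w\in(Q_j)_i$ is the family $y\mapsto yw$. If $w$ is the class of $a\in A_{i-j}$, this is right multiplication by $a$.

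\medskip\noindent\emph{Injectivity.}
Let $0\ne w\in(Q_j)_i$, and expand $w$ in a homogeneous $A^-$-basis of $Q_j$ lying in degrees $\le d$. Some coefficient is a non-zero element $v\in A^-_{-k}$ with $k\le d-i=N-q$. By Lemma~\ref{lem:faithful} there is $y\in A^-_{-q}\subseteq A_{\ell-i}$ with $yv\ne0$. Then $yw\ne0$, so the image of $w$ is non-zero.

\medskip\noindent\emph{Surjectivity.}
Let $(f_k)$ satisfy \eqref{eq:linear}, and consider $f_\ell\colon A_{-q}\to A_{-p}$. We claim that there is a linear form $\varphi$ on $A_{p-q}=A_{j-i}$ with
\begin{equation}\label{eq:phi}
\varphi(xy)=\Phi\big(x\,f_\ell(y)\big)\qquad(x\in A_p,\ y\in A_{-q}).
\end{equation}
If $j\le\ell$, then $\varphi=\Phi\circ f_j$ works, by \eqref{eq:linear}. If $j>\ell$, then $p>0$. As $f_\ell$ is $A_0$-linear, the right-hand side of \eqref{eq:phi} defines a linear form on $A_p\otimes_{A_0}A_{-q}$, and this extends to $A_{p-q}$ by Lemma~\ref{lem:full}. The claim follows.

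By \eqref{eq:pairing} there is $a\in A_{i-j}$ with $\varphi(c)=\Phi(ca)$ for all $c\in A_{j-i}$. Now \eqref{eq:phi} says that $f_\ell(y)-ya\in A_{-p}$ is orthogonal to $A_p$, so $f_\ell(y)=ya$ for all $y\in A_{-q}$. Finally, let $0\le k\le\ell$. By \eqref{eq:gen}, the space $A_{k-i}$ is spanned by products $xy$ with $x\in A_{k-\ell}$ and $y\in A_{-q}$, and for these $f_k(xy)=x\,f_\ell(y)=xya$. Thus every $f_k$ is right multiplication by $a$. \qed

\begin{rem}
The proof of injectivity used only that $Q_j$ is free over $A^-$ with a basis in degrees $\le d$, so it applies equally to $\Delta(\mu)$ with $\deg\mu\le d$. Since $Q$ is a generator and $F_d$ is exact, $F_d$ is injective on $\Hom_{[d]}(X,M)$ for every $X$ and every standardly filtered $M$. This recovers the $(-1)$-faithfulness of the cover, proved in \cite[\S5.5]{BT2}.
\end{rem}

\subsection{The case $d=N$}\label{sec:example}

For $d=N$ we have $F_NQ_i=A_{-i}$ by \eqref{eq:low}, so the cover can be written down in terms of the core.

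\begin{cor}
The category $\G_{[N]}(A)$ is equivalent to the category of finite-dimensional right modules over
\[
\End_{A_0}\big(A_0\oplus A_{-1}\oplus\dots\oplus A_{-N}\big).
\]
In particular, this algebra is quasi-hereditary. \qed
\end{cor}

\begin{ex}
Let $A=K[x,y]/(x^n,y^n)$ with $\deg x=-1$ and $\deg y=1$, so that $N=n-1$. With $t=xy$, we have $A_0=K[t]/(t^n)$ and $A_{-i}\simeq K[t]/(t^{n-i})$ for $0\le i\le N$. The cover is therefore given by the Auslander algebra of $K[t]/(t^n)$; compare the computation by quivers in \cite[\S5.8]{BT2}.
\end{ex}

\end{document}
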